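\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\V{\mathcal{V}}
\def\tr{\operatorname{tr}}
\def\Ric{\operatorname{Ric}}
\def\dv{\operatorname{div}}
\def\la{\langle}
\def\ra{\rangle}
\def\tg{\tilde g}

\begin{document}

\title[Total scalar curvature on constant scalar curvature metrics]
{On the total scalar curvature functional on the space of constant scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the total scalar curvature on the space of unit volume constant scalar curvature metrics on a closed manifold. Besse's conjecture predicts that its critical points are Einstein. We prove this for all local maxima and for all critical points of finite coindex, in every dimension $n\ge3$ and with no curvature assumption. We also prove a H\"older version of the conjecture: for each $0\le\alpha<1$, a metric is Einstein if and only if the functional cannot be increased to first order in the $C^\alpha$ distance. The conjecture in its original form would follow from the endpoint case $\alpha=1$, which we do not prove.
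\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\ge3$, and let $\C$ be the space of smooth metrics on $M$ with unit volume and constant scalar curvature. We ask to what extent Einstein metrics are detected by the restriction to $\C$ of the total scalar curvature
$$S(g)=\int_M R(g)\,dV_g .$$
Two considerations lead to this question.

The first is a conjecture in \cite[p.~128]{Besse}. Let $g\in\C$ have scalar curvature $R$. If $R/(n-1)$ is not a positive eigenvalue of $-\Delta_g$, then $\C$ is a manifold near $g$, and $g$ is a critical point of $S|_\C$ exactly when it is Einstein \cite{Koiso,Besse}. In general $\C$ may be singular, and the Euler--Lagrange equation asks for a function $u$ such that
\begin{equation}\label{CPE}
-(\Delta_g u)g+\nabla_g^2u-u\Ric(g)=-\frac Rn\,g,\qquad \int_M u\,dV_g=1 .
\end{equation}
This is the critical point equation, usually written for $u-1$. Einstein metrics solve it with $u\equiv1$.

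\vspace{.2cm}
\noindent{\bf Conjecture} {\em If $g\in\C$ admits a solution $u$ of \eqref{CPE}, then $g$ is Einstein.}
\vspace{.2cm}

The conjecture is known when $g$ is conformally flat \cite{Lafontaine}, Bach flat \cite{QingYuan}, half conformally flat \cite{BarrosRibeiro} or of harmonic curvature \cite{YCH}, and when $u\ge0$ \cite{Hwang}. Recent results under conditions on the Ricci tensor are given in \cite{LiYu,Zhang}. All of these restrict the curvature or the function $u$. Here we restrict only the variational type of the critical point. From Theorem \ref{extrema} we have:

\begin{thm}\label{intro-1}
Every local maximum of $S|_\C$ in the $C^\infty$ topology is an Einstein metric. The functional $S|_\C$ has no local minimum.
\end{thm}

The metric in Theorem \ref{intro-1} may be a singular point of $\C$, and \eqref{CPE} is not assumed. Local maxima of $S|_\C$ have been studied extensively among Einstein metrics; see \cite{LauretWill,SchwahnSemmelmann}. The theorem shows that there are no others. A different question is whether maxima of the Yamabe constant are Einstein \cite{Anderson,Macbeth}. We do not address it, since the metrics we construct are not claimed to be Yamabe minimizers.

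The coindex of a critical point is the largest dimension of a space of infinitesimal deformations on which the second variation is positive definite. Einstein metrics have finite coindex \cite[4.60]{Besse}. Theorem \ref{coindex} gives the converse:

\begin{thm}\label{intro-2}
If a solution $(g,u)$ of \eqref{CPE} has finite coindex, then $g$ is Einstein.
\end{thm}

The second consideration is the choice of topology on $\C$. Lower bounds on scalar curvature survive $C^0$ convergence \cite{Gromov,Bamler}, while scalar curvature can be decreased by $C^0$-small changes of the metric \cite{Lohkamp}. It is therefore natural to measure the {\em increase} of $S$ against weak norms. For $g\in\C$ and $0\le\alpha\le1$, define the upper slope
$$
\sigma_\alpha(g)=\limsup\frac{\max\{S(g')-S(g),0\}}{\|g'-g\|_{C^\alpha}},
$$
where $g'\in\C\setminus\{g\}$ and $\|g'-g\|_{C^\alpha}\to0$. For $\alpha=1$ we use the $C^1$ norm. In this setting the problem has a complete answer, contained in Theorem \ref{holder}:

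\begin{thm}\label{intro-3}
Let $g\in\C$ and $0\le\alpha<1$. Then $\sigma_\alpha(g)=0$ if and only if $g$ is Einstein.
\end{thm}

We emphasize that these results fall short of the full conjecture. Every solution of \eqref{CPE} satisfies $\sigma_1(g)=0$ (Proposition \ref{endpoint}), so the conjecture would follow from Theorem \ref{intro-3} with $\alpha=1$. Our method does not reach this endpoint. It remains possible that non-Einstein solutions of \eqref{CPE} exist, necessarily of infinite coindex.

The proofs use one construction. Moving a non-Einstein metric against its trace free Ricci tensor raises the scalar curvature, but by a non-constant amount. A conformal change removes the non-constant part, except for a finite dimensional obstruction. We cancel this obstruction exactly by the quadratic contribution of a small, rapidly oscillating tensor.

Several ingredients have earlier sources. Lowering scalar curvature by $C^0$-small perturbations is due to Lohkamp \cite{Lohkamp}, and the use of oscillations for a prescribed quadratic effect goes back to Nash \cite{Nash}. The quadratic obstructions at singular points of $\C$ were studied by Fischer and Marsden \cite{FischerMarsden}. For the volume functional, Miao and Tam \cite{MiaoTam} showed that the sign of the multiplier governs the second variation on trace free, divergence free tensors; we use the same mechanism in Section \ref{sec-second}. The use of the Ricci--DeTurck flow in Proposition \ref{einstein} follows Bamler \cite{Bamler}.

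In Section \ref{sec-deform} we expand the scalar curvature and construct deformations inside $\C$. In Section \ref{sec-critical} we apply them to local extrema and to the slopes $\sigma_\alpha$. In Section \ref{sec-second} we compute the second variation at a solution of \eqref{CPE}. The oscillating tensors needed in Sections \ref{sec-deform} and \ref{sec-second} are constructed in an appendix.

\section{Deformation of constant scalar curvature metrics}\label{sec-deform}

Fix $g\in\C$, with scalar curvature $R=S(g)$ and trace free Ricci tensor $E$. Derivatives, norms and integrals refer to $g$ unless another metric is indicated. The linearized scalar curvature and its formal adjoint are
\begin{align*}
L(h)&=-\Delta\tr h+\dv\dv h-\la h,\Ric\ra,\\
L^*u&=-(\Delta u)g+\nabla^2u-u\Ric .
\end{align*}
Since $R$ is constant, the Bianchi identity gives $\dv E=0$. Hence
\begin{equation}\label{LE}
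L(-E)=|E|^2 .
\end{equation}
We also have $L(\phi g)=-P\phi$, where $P=(n-1)\Delta+R$. Let
$$\V=\ker P+\R ,$$
a finite dimensional space of smooth functions, and let $\Pi$ be the $L^2$ projection onto $\V$, extended to distributions.

For $1<q<\infty$, let $W^{-1,q}$ be the dual of $W^{1,q'}$, where $1/q+1/q'=1$. We write $\|\cdot\|_{\pm1,q}$ for the norms of $W^{\pm1,q}$, and $W^{\pm1,q}_\perp$ for the kernel of $\Pi$ in these spaces. We use three standard facts.
\begin{itemize}
\item $P:W^{1,q}_\perp\to W^{-1,q}_\perp$ is an isomorphism. This is the Fredholm alternative, since $P$ is self-adjoint and $\V$ is a $P$-invariant space containing $\ker P$.
\item $\|\dv X+r\|_{-1,q}\le C(\|X\|_{C^0}+\|r\|_{C^0})$ for a vector field $X$ and a function $r$.
\item If $q>n$, then $W^{1,q}\subset C^{1-n/q}$ and $\|vF\|_{-1,q}\le C\|v\|_{1,q}\|F\|_{-1,q}$.
\end{itemize}

For a smooth trace free symmetric tensor $H$, viewed as an endomorphism, put $g_H=g(e^H\cdot,\cdot)$. Define
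$$B(H)=-\frac14|\nabla H|^2+\frac12H_{ik;l}H_{il;k},$$
where repeated indices are summed in an orthonormal frame.

\begin{lma}\label{expansion}
Let $G=e^{-H}$ and let $\Gamma$ be the difference of the connections of $g_H$ and $g$. Then $dV_{g_H}=dV_g$, $\Delta_{g_H}v=\dv(G\nabla v)$, and
\begin{equation}\label{exact}
R(g_H)=\la G,\Ric\ra-\dv\dv G+G^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\end{equation}
If $|H|\le1$, then
\begin{equation}\label{taylor}
R(g_H)=R+L(H)+B(H)+\dv X+r,
\end{equation}
where $|X|\le C|H||\nabla H|$ and $|r|\le C(|H|^2+|H||\nabla H|^2)$.
\end{lma}

\begin{proof}
Since $\det e^H=1$, the volume forms agree. This gives the formula for the Laplacian and shows that $\Gamma^k_{kj}=0$. Therefore
$$\Ric(g_H)_{ij}=\Ric_{ij}+\nabla_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk}.$$
The inverse metric $G$ is parallel for $g_H$, so
$$\nabla_kG^{ij}=-\Gamma^i_{kl}G^{lj}-\Gamma^j_{kl}G^{il}.$$
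In particular $G^{ij}\Gamma^k_{ij}=-\nabla_jG^{kj}$, and
$$G^{ij}\nabla_k\Gamma^k_{ij}=-\nabla_k\nabla_jG^{kj}+2G^{ij}\Gamma^k_{il}\Gamma^l_{jk}.$$
This proves \eqref{exact}. Next,
$$\Gamma^k_{ij}=\frac12(H_{jk;i}+H_{ik;j}-H_{ij;k})+O(|H||\nabla H|).$$
Hence the last term of \eqref{exact} equals
$$\frac14|\nabla H|^2-\frac14\sum_{i,k,l}(H_{ik;l}-H_{il;k})^2=B(H)$$
up to an error $O(|H||\nabla H|^2)$. Since $\tr H=0$, we obtain \eqref{taylor} with $X=-\dv(e^{-H}-I+H)$.
\end{proof}

\begin{lma}\label{H1}
Let $u$ be a smooth function, and let $\mathcal F(\tg)$ be one of
$$\int_M uR(\tg)\,dV_g,\qquad \int_M R(\tg)\,dV_{\tg},\qquad \int_M dV_{\tg}.$$
For smooth $h$ with $|h|\le\frac12$,
$$|\mathcal F(g+h)-\mathcal F(g)-D\mathcal F_g(h)|\le C\|h\|_{1,2}^2 .$$
Moreover, the bilinear form $D^2\mathcal F_g$ is bounded on $W^{1,2}$.
\end{lma}

\begin{proof}
The function $R(g+h)$ is the sum of a term linear in $\nabla^2h$, a term quadratic in $\nabla h$ and a term free of derivatives. The coefficients are smooth in $(x,h)$. After one integration by parts, $\mathcal F(g+h)$ is the integral of a polynomial of degree at most two in $\nabla h$, with coefficients of the same kind. Both claims follow from Taylor's formula.
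\end{proof}

The next lemma supplies the amplitudes that cancel the obstruction in $\V$.

\begin{lma}\label{moments}
Let $f\ge0$ be smooth and not identically zero. There are a finite disjoint union $U\subset\{f>0\}$ of coordinate balls, a function $\chi\in C_c^\infty(U)$ and a constant $c_0>0$ with the following properties. The linear map
$$T:\V\to\V,\qquad T\psi=\Pi(\chi^2f\psi),$$
is invertible, and for every constant $c'$ with $|c'|\le c_0$,
$$\left\|T^{-1}\Pi\big((1-\chi^2)f-c'\big)\right\|_{C^0}\le\frac14 .$$
\end{lma}

\begin{proof}
We first show that $T_0\psi=\Pi(f\psi)$ is injective on $\V$. If $T_0\psi=0$, then $\int f\psi^2=0$, so $\psi$ vanishes on an open set. The function $P\psi$ is constant, and hence zero. Unique continuation \cite{Aronszajn} gives $\psi=0$.

By Vitali's covering theorem, we can choose $U$ and $0\le\chi\le1$ so that $\int(1-\chi^2)f$ is as small as we wish. As this integral tends to zero, $T\to T_0$ and $\Pi((1-\chi^2)f)\to0$. Fix $\chi$ so that $T$ is invertible and the norm in the statement is at most $\frac18$ when $c'=0$. Then choose $c_0$ small.
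\end{proof}

We now come to the main construction. Its constants are uniform in the frequency $N$.

\begin{prop}\label{deform}
Let $k$ be a smooth trace free symmetric tensor and $c_*$ a constant such that
$$f=L(k)-c_*\ge0,\qquad f\not\equiv0 .$$
Let $c_0$ be given by Lemma \ref{moments}, let $|c-c_*|\le c_0$, and let $0\le\alpha<1$. There are positive constants $t_0$, $N_0$ and $C$ such that, for all $0<t\le t_0$ and $N\ge N_0$, there is a metric $g_{t,N}\in\C$ with
\begin{align}
|S(g_{t,N})-S(g)-ct|&\le Ct\,(N^{-1}+\sqrt t)^2,\label{gain}\\
\|g_{t,N}-g\|_{C^\alpha}&\le C(t+\sqrt t\,N^{\alpha-1}).\label{size}
\end{align}
For each fixed $N$, $g_{t,N}\to g$ in $C^\infty$ as $t\to0$.
\end{prop}

\begin{proof}
Fix $q>n$ with $1-n/q>\alpha$, and put
$$\eta=N^{-1}+\sqrt t,\qquad \delta=\sqrt t\,\eta .$$
We assume throughout that $\eta$ is small. Let
$$\mathcal B=\{\psi\in\V:\ \|\psi\|_{C^0}\le\tfrac12\}.$$
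Constants below do not depend on $t$, $N$ or $\psi\in\mathcal B$.

{\it Step 1: the approximate solution.} With $U$ and $\chi$ as in Lemma \ref{moments}, define
$$a=\chi\sqrt{f(1+\psi)} .$$
This function is smooth, is supported in the support of $\chi$, and is bounded in every $C^j$ for $\psi\in\mathcal B$. Let $h=h_{a,N}$ be the tensor given by Theorem \ref{waves}, and set
$$H=\sqrt t\,h+tk .$$
Then $\tr H=0$, $|H|\le C\delta$ and $|\nabla H|\le C\sqrt t$. Also
$$B(H)=tB(h)+O(t^{3/2}).$$
In \eqref{taylor}, both $|X|$ and $|r|$ are at most $Ct\eta$.

Put $\rho=R+ct$ and $F=R(g_H)-\rho$. By \eqref{taylor} and Theorem \ref{waves}(iii),
$$F=\sqrt t\,L(h)+t\big(L(k)-c-a^2\big)+F_1,\qquad \|F_1\|_{-1,q}\le Ct\eta .$$
By the definitions of $a$ and $T$,
$$\Pi\big(L(k)-c-a^2\big)=T(\psi_c-\psi),$$
where $\psi_c=T^{-1}\Pi\big((1-\chi^2)f+c_*-c\big)$. Lemma \ref{moments} gives $\|\psi_c\|_{C^0}\le\frac14$. Using Theorem \ref{waves}(ii), we conclude that
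\begin{equation}\label{F}
\|F\|_{-1,q}\le C\delta,\qquad \Pi F=t\,T(\psi_c-\psi)+O(t\eta).
\end{equation}

{\it Step 2: the conformal correction.} Let $p=(n+2)/(n-2)$ and $b=4(n-1)/(n-2)$. For $w>0$, the metric $w^{4/(n-2)}g_H$ has scalar curvature $\rho$ if and only if
\begin{equation}\label{yamabe}
-b\dv(G\nabla w)+(\rho+F)w=\rho w^p .
\end{equation}
With $w=1+v$, this equation reads
\begin{equation}\label{v}
\frac4{n-2}Pv=F+\mathcal N(v),
\end{equation}
where
\begin{align*}
\mathcal N(v)={}&-b\dv\big((G-I)\nabla v\big)+Fv-\frac{4ct}{n-2}v\\
&-\rho\big((1+v)^p-1-pv\big).
\end{align*}
We have $\mathcal N(0)=0$. Moreover $|G-I|$, $\|F\|_{-1,q}$ and $t$ are all at most $C\delta$. So for $v,v'$ small in $W^{1,q}$,
$$\|\mathcal N(v)-\mathcal N(v')\|_{-1,q}\le C\big(\delta+\|v\|_{1,q}+\|v'\|_{1,q}\big)\|v-v'\|_{1,q}.$$
It follows that, for a suitable $C_1$ and small $\eta$, the map
$$v\longmapsto\frac{n-2}4P^{-1}(1-\Pi)\big(F+\mathcal N(v)\big)$$
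is a contraction of the closed ball of radius $C_1\delta$ in $W^{1,q}_\perp$. Let $v_\psi$ be its fixed point. For fixed $t$ and $N$, the data $F$ and $G$ depend continuously on $\psi$, and hence so does $v_\psi$. Furthermore,
\begin{equation}\label{vbound}
\|v_\psi\|_{1,q}\le C_1\delta,\qquad \|\mathcal N(v_\psi)\|_{-1,q}\le C\delta^2=Ct\eta^2 .
\end{equation}

{\it Step 3: the obstruction.} Define a continuous map $\Phi:\mathcal B\to\V$ by
$$\Phi(\psi)=\psi+t^{-1}T^{-1}\Pi\big(F+\mathcal N(v_\psi)\big).$$
By \eqref{F} and \eqref{vbound}, $\Phi(\psi)=\psi_c+O(\eta)$. For small $\eta$, $\Phi$ therefore maps the compact convex set $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $\psi$. For this $\psi$ we have $\Pi(F+\mathcal N(v_\psi))=0$, so $v_\psi$ solves \eqref{v}. The function $w=1+v_\psi$ is a positive continuous weak solution of \eqref{yamabe}. The coefficients are smooth, so $w$ is smooth.

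{\it Step 4: normalization.} Since $dV_{g_H}=dV_g$ and $\int v_\psi=0$, the volume of $w^{4/(n-2)}g_H$ is
$$V=\int_M w^{p+1}=1+O(\delta^2).$$
Define $g_{t,N}=V^{-2/n}w^{4/(n-2)}g_H$. Then $g_{t,N}\in\C$ and
$$S(g_{t,N})=\rho V^{2/n}=R+ct+O(t\eta^2),$$
which is \eqref{gain}.

Theorem \ref{waves}(i) and interpolation give $\|h\|_{C^\alpha}\le CN^{\alpha-1}$. By \eqref{vbound}, $\|v_\psi\|_{C^\alpha}\le C\delta$. These two bounds prove \eqref{size}.

Finally, fix $N$ and let $t\to0$. Then $H\to0$ in $C^\infty$, uniformly in $\psi\in\mathcal B$, and $w\to1$ in $C^{1-n/q}$. Schauder estimates for \eqref{yamabe} bound $w$ in every $C^j$. Hence $g_{t,N}\to g$ in $C^\infty$.
\end{proof}

\section{Local extrema and critical points in H\"older norms}\label{sec-critical}

We first apply Proposition \ref{deform} with a fixed frequency.

\begin{thm}\label{extrema}
Let $g\in\C$.
\begin{enumerate}
\item[(i)] If $g$ is not Einstein, then every $C^\infty$ neighborhood of $g$ contains a metric $g'\in\C$ with $S(g')>S(g)$.
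\item[(ii)] Every $C^\infty$ neighborhood of $g$ contains a metric $g'\in\C$ with $S(g')<S(g)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), take $k=-E$ and $c_*=0$. By \eqref{LE}, $f=|E|^2$, which is not identically zero. Take $c=c_0>0$. After increasing $N_0$ and decreasing $t_0$, \eqref{gain} gives
\begin{equation}\label{up}
S(g_{t,N})\ge S(g)+\frac{ct}2\qquad\text{for }0<t\le t_0,\ N\ge N_0 .
\end{equation}
Now fix $N=N_0$ and let $t\to0$.

For (ii), take $k=0$ and $c=c_*=-1$, so that $f=1$, and argue in the same way.
\end{proof}

Next we bound the increase of $S$ near an Einstein metric. We use the following result of Simon \cite{Simon}. Given a closed manifold $(M,g)$, there are $\epsilon_1>0$ and $\tau>0$ such that the Ricci--DeTurck flow with background $g$, starting from any smooth $g'$ with $\|g'-g\|_{C^0}\le\epsilon_1$, has a smooth solution on $[0,\tau]$.

\begin{prop}\label{einstein}
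Let $g\in\C$ be Einstein. There are $\epsilon_0>0$ and $C$ such that
$$S(g')\le S(g)+C\|g'-g\|_{C^0}^2$$
for all $g'\in\C$ with $\|g'-g\|_{C^0}\le\epsilon_0$.
\end{prop}

\begin{proof}
Write $\Ric=\lambda g$, $\epsilon=\|g'-g\|_{C^0}$ and $d=S(g')-S(g)$. We may assume $d>0$. Rescaling the Ricci--DeTurck flow in space and time gives a solution of
$$\partial_t\tg=-2\Ric(\tg)+2\lambda\tg+\mathcal L_W\tg,\qquad \tg(0)=g',$$
on an interval $[0,\tau]$, where $\tau$ depends only on $g$. Here $W^k=\tg^{ij}\Gamma^k_{ij}$, and $\Gamma$ is the difference of the connections of $\tg$ and $g$.

The metric $g$ is a stationary solution. By \cite[Lemma 2.1]{Shi}, the tensor $h=\tg-g$ therefore satisfies
$$\left|\partial_th-\tg^{ij}\nabla_i\nabla_jh\right|\le C(|h|+|\nabla h|^2)$$
as long as $|h|\le\frac12$. While $|h|$ stays below a sufficiently small constant, this gives
\begin{equation}\label{parabolic}
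\partial_t|h|^2\le\tg^{ij}\nabla_i\nabla_j|h|^2-\frac32|\nabla h|^2+C|h|^2 .
\end{equation}
If $\epsilon_0$ is small, the maximum principle shows that $|h|\le C\epsilon$ on all of $[0,\tau]$. Now integrate \eqref{parabolic} over $M\times[0,\tau]$. The first term on the right contributes at most $C\int\!\!\int|h||\nabla h|^2$, which is absorbed by the second. Thus
\begin{equation}\label{energy}
\int_0^\tau\|h(t)\|_{1,2}^2\,dt\le C\epsilon^2 .
\end{equation}

Consider the functional
$$\mathcal I(\tg)=\int_M\big(R(\tg)-(n-2)\lambda\big)\,dV_{\tg}-2\lambda .$$
Both $\mathcal I$ and its first variation vanish at $g$. By Lemma \ref{H1}, $|\mathcal I(\tg)|\le C\|h\|_{1,2}^2$. Let $V(t)$ be the volume of $\tg(t)$, and let $y=R(\tg)-n\lambda$. Then
\begin{equation}\label{volume}
V'=-\int_My\,dV_{\tg}=2\lambda(V-1)-\mathcal I(\tg),\qquad V(0)=1 .
\end{equation}
Gronwall's inequality and \eqref{energy} give $|V-1|\le C\epsilon^2$ on $[0,\tau]$.

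On the other hand, $y(0)=d$ and
\begin{align*}
\partial_ty-\Delta_{\tg}y-W(y)&=2|\Ric(\tg)|_{\tg}^2-2\lambda R(\tg)\\
&\ge\frac2n(y+n\lambda)y\ge2\lambda y .
\end{align*}
Hence $y\ge e^{2\lambda t}d$. The first equality in \eqref{volume} now yields
$$d\int_0^\tau e^{2\lambda t}V(t)\,dt\le1-V(\tau)\le C\epsilon^2 .$$
For small $\epsilon_0$ we have $V\ge\frac12$, and so $d\le C\epsilon^2$.
\end{proof}

\begin{thm}\label{holder}
Let $g\in\C$ and $0\le\alpha<1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $g$ is Einstein.
\item[(ii)] There is a constant $C$ such that $S(g')\le S(g)+C\|g'-g\|_{C^0}^2$ for all $g'\in\C$ sufficiently close to $g$ in $C^0$.
\item[(iii)] $\sigma_\alpha(g)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{einstein} shows that (i) implies (ii), and (ii) clearly implies (iii).

Suppose that $g$ is not Einstein, and take the metrics in \eqref{up}. For small $t$, choose
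$$N=N_0\,t^{-\frac1{2(1-\alpha)}}\ge N_0 .$$
Then \eqref{size} gives $\|g_{t,N}-g\|_{C^\alpha}\le Ct$. Letting $t\to0$, we obtain
$$\sigma_\alpha(g)\ge\frac c{2C}>0 .$$
Thus (iii) implies (i).
\end{proof}

\begin{rmk}
The one-sided definition of $\sigma_\alpha$ cannot be avoided. Apply the same choice of $N$ to the metrics in the proof of Theorem \ref{extrema}(ii). It shows that $S|_\C$ can be decreased linearly in the $C^\alpha$ distance at every point of $\C$, including the Einstein metrics.
\end{rmk}

We close this section with the endpoint $\alpha=1$. If $(g,u)$ solves \eqref{CPE}, define
\begin{equation}\label{lagrangian}
\mathcal A(\tg)=\int_MuR(\tg)\,dV_g+\frac{2R}n\int_MdV_{\tg}.
\end{equation}
Equation \eqref{CPE} says that $L^*u=-\frac Rng$ and $\int u=1$. Therefore
\begin{equation}\label{Aprops}
D\mathcal A_g=0,\qquad \mathcal A=S+\frac{2R}n\ \text{ on }\C .
\end{equation}

\begin{prop}\label{endpoint}
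If $(g,u)$ solves \eqref{CPE}, then
$$|S(g')-S(g)|\le C\|g'-g\|_{1,2}^2$$
for all $g'\in\C$ with $|g'-g|\le\frac12$. In particular $\sigma_1(g)=0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{H1} to the two terms of $\mathcal A$, and use \eqref{Aprops}.
\end{proof}

\section{Second variational formula for the total scalar curvature}\label{sec-second}

Let $(g,u)$ solve \eqref{CPE}. The space of infinitesimal deformations of $g$ in $\C$ is
$$\mathcal T=\left\{h:\ L(h)\text{ is constant and }\int_M\tr h=0\right\},$$
where $h$ ranges over smooth symmetric tensors. Let $Q(h)=D^2\mathcal A_g(h,h)$. If $\{g(s)\}$ is a smooth path in $\C$ with $g(0)=g$, then $g'(0)\in\mathcal T$, and \eqref{Aprops} gives
$$\frac{d^2}{ds^2}S(g(s))\Big|_{s=0}=Q(g'(0)).$$
The {\em coindex} of $(g,u)$ is the supremum of the dimensions of the subspaces of $\mathcal T$ on which $Q$ is positive definite.

\begin{lma}\label{second}
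For every smooth trace free symmetric tensor $h$,
\begin{equation}\label{Q}
Q(h)=2\int_MuB(h)+\int_M\la h^2,\,u\Ric-\nabla^2u\ra .
\end{equation}
\end{lma}

\begin{proof}
Since $D\mathcal A_g=0$, $Q(h)$ is the second derivative of $\mathcal A(g_{sh})$ at $s=0$. The volume is constant along this path. In \eqref{exact} we have $G=I-sh+\frac12s^2h^2+O(s^3)$, and the last term equals $s^2B(h)+O(s^3)$. Multiplying by $u$ and integrating by parts gives \eqref{Q}.
\end{proof}

The following fact is due to Hwang \cite{Hwang}. We include its short proof.

\begin{lma}\label{sign}
If $g$ is not Einstein, then $u$ is negative somewhere.
\end{lma}

\begin{proof}
By \eqref{LE} and \eqref{CPE},
$$\int_Mu|E|^2=-\int_M\la L^*u,E\ra=\frac Rn\int_M\tr E=0 .$$
Suppose $u\ge0$. Then $E=0$ on $\{u>0\}$. If $u$ vanished on an open set, \eqref{CPE} would give $R=0$. Its trace would then show that $u$ is harmonic, so that $u\equiv1$, a contradiction. Hence $\{u>0\}$ is dense and $E\equiv0$.
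\end{proof}

\begin{thm}\label{coindex}
Suppose $(g,u)$ solves \eqref{CPE} and $g$ is not Einstein. Then for every $m\ge1$ there is an $m$-dimensional subspace of $\mathcal T$ on which $Q$ is positive definite.
\end{thm}

\begin{proof}
By Lemma \ref{sign}, there is a coordinate ball $U\subset\{u<0\}$. Choose linearly independent functions $a_1,\dots,a_m\in C_c^\infty(U)$. For $\xi\in\R^m$, let $a=\sum\xi_ja_j$, and let $h=h_{a,N}$ be given by Theorem \ref{waves}.

Since $\Pi L(h)=0$, there is a unique smooth function $\phi$ with $P\phi=L(h)$ and $\Pi\phi=0$. The tensor
$$\hat h=h+\phi g$$
depends linearly on $\xi$. It satisfies $L(\hat h)=0$ and $\int\tr\hat h=0$, so $\hat h\in\mathcal T$.

Let $|\xi|=1$. By Theorem \ref{waves},
$$\|h\|_{C^0}\le\frac CN,\qquad \|h\|_{1,2}\le C,\qquad \|\phi\|_{1,2}\le\frac CN .$$
By Lemma \ref{H1}, $Q(\hat h)=Q(h)+O(N^{-1})$. Lemma \ref{second} and Theorem \ref{waves}(iii) then give
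$$Q(\hat h)=-2\int_Mua^2+O(N^{-1}),$$
uniformly for $|\xi|=1$. The first term on the right has a positive lower bound on the unit sphere. For large $N$, therefore, $Q(\hat h)>0$ whenever $\xi\ne0$. In particular $\xi\mapsto\hat h$ is injective, and its image is the required subspace.
\end{proof}

\section{Appendix: oscillating tensors with prescribed quadratic term}

Let $U\subset M$ be a finite disjoint union of coordinate balls, and let $K\subset U$ be compact. We construct tensors that almost solve $L(h)=0$ and for which $B(h)$ is weakly close to a given nonpositive function.

\begin{thm}\label{waves}
For every smooth function $a$ supported in $K$ and every $N\ge1$, there is a smooth trace free symmetric tensor $h=h_{a,N}$ on $M$ such that
\begin{enumerate}
\item[(i)] $|h|\le C/N$ and $|\nabla h|\le C$;
\item[(ii)] $\Pi L(h)=0$ and $\|L(h)\|_{-1,q}\le C/N$;
\item[(iii)] $\|B(h)+a^2\|_{-1,q}\le C/N$.
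\end{enumerate}
Here $1<q<\infty$, and $C$ depends only on $g$, $U$, $K$, $q$ and an upper bound for $\|a\|_{C^1}$. For fixed $N$, the map $a\mapsto h_{a,N}$ is linear and continuous in the $C^\infty$ topology.
\end{thm}

\begin{proof}
On each component of $U$, let $\theta$ be the first coordinate function. Choose an orthonormal coframe $\{e^i\}$ with $e^1=d\theta/|d\theta|$. Since $n\ge3$, we can define
$$A=\frac2{|d\theta|}\,(e^2\otimes e^2-e^3\otimes e^3).$$
Then
\begin{equation}\label{A}
\tr A=0,\qquad A(\nabla\theta,\cdot)=0,\qquad |A|^2|d\theta|^2=8 .
\end{equation}
Let $h^0=N^{-1}a\sin(N\theta)A$, extended by zero outside $U$.

Let $\mathcal W$ be the space of trace free parts of the tensors $L^*\psi$, $\psi\in\V$. It is a finite dimensional space of smooth tensors. Let $h^1$ be the $L^2$ projection of $h^0$ onto $\mathcal W$, and define
$$h=h^0-h^1 .$$
Since $|h^0|\le C/N$ and $\dim\mathcal W<\infty$, we have $\|h^1\|_{C^1}\le C/N$. Thus
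\begin{equation}\label{grad}
h_{ik;l}=a\cos(N\theta)A_{ik}\theta_l+O(N^{-1}),
\end{equation}
and (i) follows.

The tensor $h$ is trace free and orthogonal to $\mathcal W$. Hence, for every $\psi\in\V$,
$$\int_M\psi L(h)=\int_M\la L^*\psi,h\ra=0 .$$
By \eqref{A} and \eqref{grad}, $|\dv h|\le C/N$. Since $L(h)=\dv(\dv h)-\la h,\Ric\ra$, this proves (ii).

Again by \eqref{A} and \eqref{grad}, $h_{ik;l}h_{il;k}=O(N^{-1})$, and
\begin{align*}
B(h)&=-2a^2\cos^2(N\theta)+O(N^{-1})\\
&=-a^2-a^2\cos(2N\theta)+O(N^{-1}).
\end{align*}
Finally,
$$a^2\cos(2N\theta)=\dv\left(\frac{a^2\sin(2N\theta)}{2N|d\theta|^2}\,\nabla\theta\right)+O(N^{-1}),$$
which gives (iii). The last assertion of the theorem is clear from the construction.
\end{proof}

\end{document}
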